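\documentclass[11pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}\newcommand{\CC}{\mathbb C}\newcommand{\DD}{\mathbb D}
\newcommand{\GG}{\mathbb G}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\TT}{\mathbb T}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}\newcommand{\bH}{\mathbf H}
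\newcommand{\bJ}{\mathbf J}\newcommand{\bM}{\mathbf M}\newcommand{\bR}{\mathbf R}
\newcommand{\rv}{\mathrm v}\newcommand{\rw}{\mathrm w}\newcommand{\rP}{\mathrm P}
\newcommand{\NA}{\mathrm{NA}}\newcommand{\MA}{\mathrm{MA}}
\newcommand{\an}{\mathrm{an}}\newcommand{\dv}{\mathrm{div}}\newcommand{\triv}{\mathrm{triv}}
\newcommand{\ddc}{dd^c}\newcommand{\slo}{{\prime\infty}}\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[Weighted K-stability for models and coercivity]{From $\GG$-uniform weighted K-stability for models to coercivity: a direct proof on klt varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of a theorem of Han and Liu: on a polarized klt variety with the envelope property, $\GG$-uniform weighted K-stability for models implies that the weighted Mabuchi functional is $\GG$-coercive. A destabilizing model is written down directly from a multiplier ideal of a destabilizing geodesic ray. One two-sided estimate controls both the entropy of the model and its distance to the ray. The proof uses no non-Archimedean Monge--Amp\`ere equation, no maximal geodesic rays and no slope formula for the entropy.
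\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the main theorem of \cite{HL25}. In the variational approach to the Yau--Tian--Donaldson conjecture, one passes from algebraic stability to a canonical metric through the coercivity of the Mabuchi functional. For smooth polarized varieties, Li \cite{Li22a} deduced coercivity from $\GG$-uniform K-stability for models. Han and Liu \cite{HL25} extended his theorem to klt varieties and to the weighted functionals of Lahdili \cite{Lah19}. We give a simpler proof of their result, in the same generality.

We fix a complex projective klt variety $X$ of dimension $n$, an ample $\QQ$-line bundle $L$, and a compact torus $T$ acting on $(X,L)$, with moment polytope $P$.

\begin{definition}
Throughout, $\GG=K_\CC$ is a reductive group acting on $(X,L)$, with maximal compact subgroup $K$ and center $\TT$, such that $T\subset K\cap\TT$. We write $N$ for the cocharacter lattice of $\TT$, and $\omega$ for the curvature of a fixed smooth, positive, $K$-invariant metric on $L$.
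\end{definition}

The theorem to be proved is the following.

\begin{theorem}[Han--Liu]\label{thm:main}
Suppose that $(X,L)$ has the envelope property, and let $\rv\in C^\infty(P,\RR_{>0})$, $\rw\in C^\infty(P,\RR)$. Then $\GG$-uniform weighted K-stability for models of $(X,L)$ implies the $\GG$-coercivity of $\bM_{\rv,\rw}$.
\end{theorem}

\begin{remark}
In \cite{HL25}, $K$ is also required to contain a maximal torus of the centralizer of $T$. We do not need this. The envelope property enters only through Proposition~\ref{prop:env}. According to the recent preprints \cite{Wu26,FHX26}, it holds on every normal projective variety.
\end{remark}

Coercivity is the hypothesis of the existence theorems for singular canonical metrics in \cite{PTT23,PT24,Liu26}. For smooth $X$, Yau--Tian--Donaldson correspondences were proved by Boucksom--Jonsson \cite{BJ25} and Darvas--Zhang \cite{DZ25}. Trusiani \cite{Tru26} then showed that uniform K-stability implies its version for models; see \cite[Appendix~A]{FHX26} for klt varieties.

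The proofs of coercivity in \cite{Li22a,HL25} start from a destabilizing geodesic ray $\Phi$ and then go through three stages, which also appear in \cite{BJ25}:
\begin{enumerate}[(a)]
\item $\Phi$ is maximal, so that the slopes of the energy terms are determined by $\Phi^\NA$;
\item the slope of the entropy is at least the non-Archimedean entropy of $\Phi^\NA$;
\item $\Phi^\NA$ is approximated by models, with convergence of the entropy, by solving non-Archimedean Monge--Amp\`ere equations.
\end{enumerate}
With weights, (c) requires a weighted non-Archimedean Calabi--Yau theorem. With singularities, \cite{HL25} must also compare the non-Archimedean Mabuchi functionals of $X$ and of a resolution. We replace all of this by a direct proof of the next statement.

\begin{theorem}\label{thm:approx}
Suppose that $(X,L)$ has the envelope property. Let $\Phi$ be a psh geodesic ray in $\cE^1_K$ with $\bM_{\rv,\rw}^\slo(\Phi)<\infty$. Then there are $C>0$ and $\GG$-equivariant models $(\cX_k,\cL_k)$, $k\geq1$, such that
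\[
\bM_{\rv,\rw}^\NA(\phi_{\cL_k})\leq\bM_{\rv,\rw}^\slo(\Phi)+\frac{C}{\sqrt k},
\qquad
\bJ_{\rv,\TT}^\NA(\phi_{\cL_k})\geq\bJ_{\rv,\TT}^\slo(\Phi)-\frac Ck .
\]
\end{theorem}

The models are explicit. Let $U$ be the multiplier ideal approximation of $\Phi$ at a level proportional to $k^2$. Then $\psi=\phi_{\cL_k}$ is the largest psh function lying below $U^\NA+A_X/k$ at finitely many valuations, read off from a log resolution of that ideal. We show that
\begin{equation}\label{eq:key}
\bH_\rv^\NA(\psi)\ \leq\ k\big(\bE_\rv^\NA(\psi)-\bE_\rv^\slo(\Phi)\big)\ \leq\ \bH_\rv^\slo(\Phi)+\frac{\bH_\rv^\slo(\Phi)+1}{k}.
\end{equation}
The first inequality comes from the orthogonality property of the \emph{unweighted} Monge--Amp\`ere measure, and the second from Jensen's inequality. The two outer terms compare the entropies, which replaces (b) and (c). The bound on the middle term says that the model is at distance $O(1/k)$ from the ray, which replaces (a). No non-Archimedean functional is evaluated at $\Phi^\NA$.

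The closest earlier work is \cite{DZ25}. For smooth $X$ and trivial weights, our models are essentially the log discrepancy models of Darvas and Zhang, who prove that these approximate a ray together with its entropy. Their approach goes through a quantized entropy and builds on Li's results (a) and (b); it is developed further in \cite{DZ26,Pap26}. Our contribution is the observation that \eqref{eq:key} can be proved directly, without (a) or (b), by an argument that is insensitive to weights and singularities. The approximation of rays by multiplier ideals is due to Berman--Boucksom--Jonsson \cite{BBJ21}. Combining it with Jensen's inequality is the idea of Li's proof of (a). Envelopes over finite sets of valuations correspond to the divisorial norms of \cite{BJ24}.

Like the earlier proofs, ours needs the convexity of the Mabuchi functional to produce the ray. In the weighted klt case, \cite{HL25} refers for this to the method of \cite{HLi23}. For completeness we deduce it from the smooth case.

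\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} states the standard results that we use.
\item Section~\ref{sec:NA} defines the weighted non-Archimedean functionals and recalls the multiplier ideals of a ray.
\item Section~\ref{sec:main} contains the proofs of \eqref{eq:key}, Theorem~\ref{thm:approx} and Theorem~\ref{thm:main}.
\item Section~\ref{sec:convex}, which depends only on Section~\ref{sec:prelim}, proves the convexity statement.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{itemize}
\item $\varphi,u$ are $\omega$-psh functions, identified with psh metrics on $L$. We put $\ddc=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\omega_\varphi=\omega+\ddc\varphi$. Smooth Hermitian norms are written $\|\cdot\|$.
\item $\Phi,\Psi$ are rays $t\mapsto\Phi_t$, also viewed as $S^1$-invariant functions on $X\times\DD^*$ through $t=-\log|\tau|^2$. For any functional $\bF$ we set $\bF^\slo(\Phi)=\limsup_{t\to\infty}\bF(\Phi_t)/t$.
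\item $\phi,\psi$ are functions on the Berkovich space $X^\an$.
\item $\pi:Y\to X$ is a $\GG$-equivariant log resolution, with exceptional divisors $D_i$. Thus $K_Y=\pi^*K_X+\sum a_iD_i$ with $a_i>-1$. Pullbacks are usually left implicit.
\end{itemize}

\subsection{Background on non-Archimedean pluripotential theory}
We follow \cite{BHJ17,BJ22}. The compact Hausdorff space $X^\an$ contains the dense set $X^\dv=Y^\dv$ of rational divisorial valuations, including the trivial one $x_\triv$. The log discrepancy $A_X:X^\dv\to\QQ_{\geq0}$ is $\GG$-invariant and vanishes at $x_\triv$.

A \emph{model} $(\cX,\cL)$ of $(X,L)$ is a test configuration over $\bA^1$ with no positivity condition on $\cL$. Our models will be normal and dominate $X\times\bA^1$, so $\cL=L+\Delta$ for a $\QQ$-Cartier divisor $\Delta$ supported on $\cX_0=\sum b_EE$. Let $\sigma(x)$ be the Gauss extension of $x\in X^\an$, normalized by $\sigma(x)(\tau)=1$. Then $\varphi_\cL(x)=\sigma(x)(\Delta)$ is a continuous function. By \cite[\S4]{BHJ17}, each component $E$ determines $x_E\in X^\dv$ with
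\begin{equation}\label{eq:disc}
\operatorname{ord}_E=b_E\,\sigma(x_E),\qquad A_{X\times\bA^1}(\operatorname{ord}_E)=b_E\big(1+A_X(x_E)\big).
\end{equation}
The same formulas hold for the components of a model of $Y$.

Write $\log|s|(x)=-x(s)$. The set $\cH^\NA$ of \emph{Fubini--Study functions} consists of the functions
\begin{equation}\label{eq:FS}
\phi=\frac1m\max_j\{\log|s_j|+\lambda_j\},
\end{equation}
where $\lambda_j\in\ZZ$ and the $s_j\in H^0(X,mL)\setminus\{0\}$ are finitely many sections without common zero. Note that $\sup\phi=\phi(x_\triv)=\max_j\lambda_j/m$. We write $\phi\in\cH_\TT^\NA$ if the $s_j$ can be chosen to be weight vectors for the identity component of $\TT$. For $f\in C^0(X^\an)$, the psh envelope is \cite[Lemma~5.19]{BJ22}
\[
\rP_L(f)=\sup\{\phi\in\cH^\NA:\phi\leq f\}.
\]
The psh function attached to a model is $\phi_\cL=\rP_L(\varphi_\cL)$.

\begin{definition}
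$(X,L)$ has the \emph{envelope property} if, whenever a sequence of $L$-psh functions on $X^\an$ increases and is uniformly bounded above, the usc regularization of its limit is $L$-psh.
\end{definition}

We assume this property from now on, and use it through the continuity and orthogonality of envelopes.

\begin{proposition}[{\cite[\S5, \S8]{BJ22}, \cite{BGM22}}]\label{prop:env}
For $f\in C^0(X^\an)$, the function $\rP_L(f)$ is continuous and $L$-psh, and $\int(f-\rP_L(f))\,\MA^\NA(\rP_L(f))=0$.
\end{proposition}

If $f$ is $\TT$-invariant, the sections with $\log|s|+\lambda\leq mf$ form a $\TT$-stable vector space. Replacing each $s_j$ by its weight components, we may then take the supremum defining $\rP_L(f)$ over $\cH_\TT^\NA$. By Dini's lemma, $\phi_\cL$ is therefore a uniform limit of functions in $\cH_\TT^\NA$ whenever the model is $\GG$-equivariant.

\subsection{Weighted Archimedean functionals and geodesics}
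The curvature $\theta$ of a smooth invariant metric on a $T$-linearized $\QQ$-line bundle comes with a moment map $m_\theta$. Let $\cH_T$ be the set of smooth $T$-invariant $\omega$-psh functions. For $\varphi\in\cH_T$, the map $m_\varphi=m_{\omega_\varphi}$ has values in $P$, and one sets
\[
\MA_\rv(\varphi)=\rv(m_\varphi)\frac{\omega_\varphi^n}{n!},\qquad
\MA_\rv^\theta(\varphi)=\rv(m_\varphi)\frac{\theta\wedge\omega_\varphi^{n-1}}{(n-1)!}+\langle d\rv(m_\varphi),m_\theta\rangle\frac{\omega_\varphi^n}{n!}.
\]
The energies $\bE_\rv$ and $\bE_\rv^\theta$ are the primitives of these operators that vanish at $0$. These definitions apply to any smooth weight, and we omit the weight when it equals $1$. We rescale $(\rv,\rw)$ so that $\MA_\rv$ has mass one.

Fix a $K$-invariant adapted probability measure $\mu$ on $X$. It is defined by a smooth metric on $K_X$, whose curvature we call $\eta$. On $Y$ we have
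\begin{equation}\label{eq:mu}
\mu=\prod_i\|s_{D_i}\|^{2a_i}\,dV
\end{equation}
for $T$-invariant norms and a smooth volume form $dV$. In particular, $\mu/dV\in L^p$ for some $p>1$.

Let $\cE^1_K\subset\cE^1_T$ be the spaces of invariant potentials of finite energy, with the Darvas metric $d_1$. The group $\Gamma=\TT\times\RR$ acts on them by pulling back metrics and adding constants.

\begin{proposition}\label{prop:standard}
The following hold on $(X,\omega)$, and likewise for an invariant K\"ahler form on $Y$.
\begin{enumerate}[$(1)$]
\item Each $\varphi\in\cE^1_T$ is a decreasing limit, hence a $d_1$-limit, of elements of $\cH_T$. We have $|\sup\varphi|\leq C(1+d_1(0,\varphi))$, and $\Gamma$ acts by order-preserving isometries. If $\varphi\leq\varphi'$, then
\[
d_1(\varphi,\varphi')=\bE(\varphi')-\bE(\varphi)=\frac1{(n+1)!}\sum_{j=0}^n\int(\varphi'-\varphi)\,\omega_\varphi^j\wedge\omega_{\varphi'}^{n-j}.
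\]
\item $\MA_\rv,\bE_\rv,\bE_\rw,\bE_\rv^\theta$ extend continuously to $\cE^1_T$, and for smooth invariant $f$,
\begin{gather}
(\inf\rv)\,\MA\leq\MA_\rv\leq(\sup\rv)\,\MA,\label{eq:compare}\\
\bE_\rv(\varphi')-\bE_\rv(\varphi)\leq\int(\varphi'-\varphi)\,\MA_\rv(\varphi),\label{eq:concave}\\
\bE_\rv^{\ddc f}(\varphi)=\int f\,\big(\MA_\rv(\varphi)-\MA_\rv(0)\big).\label{eq:ddc}
\end{gather}
In particular, $\bE_\rv(\varphi')-\bE_\rv(\varphi)$ is comparable to $d_1(\varphi,\varphi')$ when $\varphi\leq\varphi'$.
\item Any two points of $\cE^1_T$ are joined by a unique psh geodesic, the largest psh path with boundary values below them. It is a constant speed $d_1$-geodesic and depends $d_1$-continuously on its endpoints. Both $\bE$ and $\bE_\rv$ are affine along it.
\item The entropy $\bH_\rv(\varphi)=\int\log(\MA_\rv(\varphi)/\mu)\,\MA_\rv(\varphi)\in[0,\infty]$ is lower semicontinuous, and the sets $\{\bH_\rv(\varphi)\leq C,\ |\sup\varphi|\leq C\}$ are $d_1$-compact.
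\end{enumerate}
\end{proposition}

For (1) and (3), see \cite{CGZ13,Dar17} and \cite[\S1]{BJT24}. The weighted statements are in \cite[\S2]{BWN14}, \cite[\S2]{HLi23} and \cite[\S3]{BJT24}. Part (4) follows from \cite[Theorem~2.17]{BBEGZ19} and \eqref{eq:compare}. We set
\begin{gather*}
\bM_{\rv,\rw}=\bH_\rv+\bE_\rv^\eta+\bE_\rw,\\
\bJ_\rv(\varphi)=\int\varphi\,\MA_\rv(0)-\bE_\rv(\varphi)\geq0,\qquad
\bJ_{\rv,\TT}(\varphi)=\inf_{g\in\TT}\bJ_\rv(g\cdot\varphi).
\end{gather*}
The constant $c_{\rv,\rw}(L)$ of \cite{HL25} is absorbed into $\rw$, which is arbitrary here. That paper writes $\bM_{\rv,\rw}$ with $\omega^n$ in place of $\mu$. Its Ricci energy is then read through \eqref{eq:ddc} with $f=\log(\omega^n/\mu)$, and the two functionals differ by a constant.

\begin{definition}
$\bM_{\rv,\rw}$ is \emph{$\GG$-coercive} if $\bM_{\rv,\rw}\geq\gamma\bJ_{\rv,\TT}-C$ on $\cE^1_K$ for some $\gamma,C>0$.
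\end{definition}

We need the usual H\"older estimate for the energy terms only for ordered pairs, where it is elementary.

\begin{lemma}\label{lem:holder}
Let $\bF=\bE_\rv^\theta+\bE_\rw$, where $\pm\theta\leq C_0\omega$. For $\varphi\leq\varphi'$ in $\cE^1_T$,
\[
|\bF(\varphi')-\bF(\varphi)|\leq C\,d_1(\varphi,\varphi')^{1/2}\,d_1(\varphi,\sup\varphi')^{1/2}.
\]
Here $C$ depends only on $n$, $C_0$, $\sup|m_\theta|$ and the $C^1$-norms of the weights.
\end{lemma}

\begin{proof}
By approximation and translation, assume that $\varphi,\varphi'$ are smooth and $\sup\varphi'=0$. Put $f=\varphi'-\varphi$, $\varphi_a=\varphi+af$ and $\omega_a=\omega_{\varphi_a}$. Let $r=d_1(\varphi,\varphi')$ and $R=d_1(\varphi,0)\geq r$. The left side is at most a constant times
\[
\int_0^1\!\!\int f\,(\omega_a+\omega)\wedge\omega_a^{n-1}\,da
=2\,n!\,r+\int_0^1\!\!\int df\wedge d^c\varphi_a\wedge\omega_a^{n-1}\,da .
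\]
Now apply the Cauchy--Schwarz inequality, using
\begin{gather*}
n\int_0^1\!\!\int df\wedge d^cf\wedge\omega_a^{n-1}\,da=\int f\,(\omega_\varphi^n-\omega_{\varphi'}^n)\leq(n+1)!\,r,\\
\int d\varphi_a\wedge d^c\varphi_a\wedge\omega_a^{n-1}\leq\int(-\varphi_a)\,\omega_a^n\leq(n+1)!\,R.\qedhere
\end{gather*}
\end{proof}

Taking $\varphi'=\sup\varphi$ gives
\begin{equation}\label{eq:growth}
|\bE_\rv^\eta(\varphi)+\bE_\rw(\varphi)|\leq C(1+d_1(0,\varphi)).
\end{equation}
The following convexity inequality is proved in Section~\ref{sec:convex}.

\begin{proposition}\label{prop:convex}
If $(\varphi_t)_{0\leq t\leq1}$ is the psh geodesic from $0$ to $\varphi\in\cE^1_T$, then $\bM_{\rv,\rw}(\varphi_t)\leq(1-t)\bM_{\rv,\rw}(0)+t\,\bM_{\rv,\rw}(\varphi)$.
\end{proposition}

\section{Weighted non-Archimedean functionals and psh rays}\label{sec:NA}

This section fixes the definition of stability and collects what we need about rays. The arguments are standard; compare \cite{BBJ21,Lah19,HLi23}.

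\subsection{Singularities of rays}
By an \emph{snc model} we mean a smooth model $\cY$ of $Y$, dominating $Y\times\bA^1$, on which $\cY_0$ and the strict transforms of the $D_i\times\bA^1$ together have simple normal crossing support. Near a point of $\cY_0$, we choose an equation $z_E$ with $|z_E|<1$ for each component $E$ through that point. Thus $t=-\sum b_E\log|z_E|^2+O(1)$.

Suppose that, for some $a\in\RR$, the function $\Phi-at$ extends to an $S^1$-invariant quasi-psh function on $Y\times\DD$. Define $\Phi^\NA:X^\dv\to\RR$ by $\Phi^\NA(x_E)=a-\nu_E(\Phi-at)/b_E$. Here $\nu_E$ is the generic Lelong number, normalized by $\nu_E(\log|z_E|^2)=1$. By Siu's decomposition theorem, locally on any snc model,
\begin{equation}\label{eq:siu}
\Phi\leq-\sum_Eb_E\,\Phi^\NA(x_E)\log|z_E|^2+O(1).
\end{equation}
A \emph{Fubini--Study ray} of the function \eqref{eq:FS} is
\[
\Psi_t=\frac1m\log\sum_j\|s_j\|^2e^{\lambda_jt}+\text{const}.
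\]
It satisfies $\Psi^\NA=\phi$ and $\sup\Psi_t=t\sup\phi+O(1)$. Equality holds in \eqref{eq:siu} for $\Psi$ when the sections $\tau^{-\lambda_j}s_j$ generate a line bundle on $\cY$. Consequently,
\begin{equation}\label{eq:dominate}
\Phi^\NA\leq\phi\ \text{ on }X^\dv\quad\Longrightarrow\quad\Phi_t\leq\Psi_t+C\ \text{ for }t\geq1.
\end{equation}
For $\phi\in\cH_\TT^\NA$ we always use weight vectors, so that $\Psi_t\in\cH_T$.

\subsection{Weighted non-Archimedean Monge--Amp\`ere measure and functionals}
Let $\phi\in\cH_\TT^\NA$. Take a $T$-equivariant snc model $\cY$, compactified over $\PP^1$, on which the $\tau^{-\lambda_j}s_j$ generate a line bundle $m\cL$. Let $\Omega$ be the curvature of a smooth invariant metric on $\cL$, and extend the weights smoothly outside $P$. Define
\begin{align*}
\MA_\rv^\NA(\phi)&=\sum_Eb_E\Big(\int_E\rv(m_\Omega)\frac{\Omega^n}{n!}\Big)\delta_{x_E},\qquad
\bE_\rw^\NA(\phi)=\int_\cY\rw(m_\Omega)\frac{\Omega^{n+1}}{(n+1)!},\\
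\bR_\rv^\NA(\phi)&=\int_\cY\Big(\rv(m_\Omega)\frac{\eta\wedge\Omega^n}{n!}+\langle d\rv(m_\Omega),m_\eta\rangle\frac{\Omega^{n+1}}{(n+1)!}\Big).
\end{align*}
These equivariant intersection numbers are independent of the choices, and they agree with the definitions of \cite{HLi23,HL25}. Indeed, for monomial weights those definitions use intersection numbers on a bundle with fiber $\cY$ over a product of projective spaces. There $\cL$ has curvature $\Omega+\sum_\alpha m_\Omega^\alpha\,\omega_{\mathrm{FS},\alpha}$, and integrating out the base gives the formulas above. Smooth weights are then treated by polynomial approximation, and our integrals are $C^1$-continuous in the weight.

If $s_j$ has weight $\alpha_j$, the twist $\phi_\xi$ by $\xi\in N_\QQ$ is obtained by replacing $\lambda_j$ with $\lambda_j+\langle\alpha_j,\xi\rangle$; see \cite{Li22b}. Put
\[
\bJ_\rv^\NA(\phi)=\sup\phi-\bE_\rv^\NA(\phi),\qquad
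\bJ_{\rv,\TT}^\NA(\phi)=\inf_{\xi\in N_\QQ}\bJ_\rv^\NA(\phi_\xi).
\]

\begin{lemma}\label{lem:slope}
Let $\phi,\phi'\in\cH_\TT^\NA$ have Fubini--Study rays $\Psi,\Psi'$.
\begin{enumerate}[$(1)$]
\item $\bE_\rw(\Psi_t)/t\to\bE_\rw^\NA(\phi)$ and $\bE_\rv^\eta(\Psi_t)/t\to\bR_\rv^\NA(\phi)$ as $t\to\infty$.
\item $\bE_\rv^\NA(\phi')-\bE_\rv^\NA(\phi)\leq\int(\phi'-\phi)\,\MA_\rv^\NA(\phi)$, and $0\leq\MA_\rv^\NA(\phi)\leq(\sup\rv)\,\MA^\NA(\phi)$.
\item $\bJ_{\rv,\TT}^\slo(\Psi)\leq\bJ_{\rv,\TT}^\NA(\phi)$.
\item $\bE_\rw^\NA$, $\bR_\rv^\NA$ and $\bJ_{\rv,\TT}^\NA$ are Lipschitz for the sup norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_t=\chi(t)\Psi_t$, where $0\leq\chi\leq1$ is smooth, vanishes for $t\leq0$ and equals $1$ for $t\geq1$. Then $u$ defines a smooth metric on $\cL$, and we use its curvature as $\Omega$. It is semipositive on the fibers, and $m_\Omega$ has values in $P$.

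(1) The second variation formula for the weighted energy \cite{BWN14,Lah19} reads
\[
\frac{d}{dt}\int_Y\dot u_t\,\MA_\rw(u_t)
=\int_Y\rw(m_{u_t})\Big(\ddot u_t\frac{\omega_{u_t}^n}{n!}-d\dot u_t\wedge d^c\dot u_t\wedge\frac{\omega_{u_t}^{n-1}}{(n-1)!}\Big).
\]
The last bracket, multiplied by $dt\wedge d^ct$, is $\Omega^{n+1}/(n+1)!$. Hence
\[
\int_Y\dot u_{t_0}\,\MA_\rw(u_{t_0})=\int_{\{t\leq t_0\}}\rw(m_\Omega)\frac{\Omega^{n+1}}{(n+1)!}.
\]
Letting $t_0\to\infty$ gives the first limit. This identity is an integration by parts and uses no positivity. So we may apply it to $\omega+a\eta$ and the weight $\rv$, and differentiate at $a=0$. This gives the second limit.

(2) The bounds on the measure follow from our choice of $\Omega$. Choose one model $\cY$ for both $\phi$ and $\phi'$. As $\tau\to0$, the measures $\MA_\rv(\Psi_t)=\rv(m_\Omega)\frac{\Omega^n}{n!}\wedge[\cY_\tau]$ converge weakly to $\sum b_E\,\rv(m_\Omega)\frac{\Omega^n}{n!}\wedge[E]$. The limit does not charge the intersections of the components. By the equality case of \eqref{eq:siu}, the function $(\Psi'-\Psi)/t$ is bounded near $\cY_0$. Away from those intersections it extends continuously, with value $(\phi'-\phi)(x_E)$ on $E$. Therefore
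\[
\frac1t\int(\Psi'_t-\Psi_t)\,\MA_\rv(\Psi_t)\longrightarrow\int(\phi'-\phi)\,\MA_\rv^\NA(\phi),
\]
and we conclude by \eqref{eq:concave} and (1).

(3) For $\xi\in N_\QQ$, let $g_t\in\TT$ multiply the sections of weight $\alpha$ by $e^{t\langle\alpha,\xi\rangle/2}$. Then $g_t\cdot\Psi_t$ is a Fubini--Study ray of $\phi_\xi$, up to a bounded term when denominators are cleared. Apply (1) to $\bJ_{\rv,\TT}(\Psi_t)\leq\sup(g_t\cdot\Psi_t)-\bE_\rv(g_t\cdot\Psi_t)$.

(4) If $|\phi-\phi'|\leq\epsilon$, then $|\Psi_t-\Psi'_t|\leq\epsilon t+C$ by \eqref{eq:dominate}. This bound is preserved by $g_t$, so also $|\phi_\xi-\phi'_\xi|\leq\epsilon$. The Archimedean energies are Lipschitz for the sup norm, and (1) concludes.
\end{proof}

By (4), the three functionals extend to uniform limits $\psi$ of functions $\phi_j\in\cH_\TT^\NA$, and $N_\QQ$ may be replaced by $N_\RR$ in the definition of $\bJ_{\rv,\TT}^\NA$. As in \cite{HL25}, $\MA_\rv^\NA(\psi)$ is the weak limit of the $\MA_\rv^\NA(\phi_j)$. All we use about it is that (2) remains valid, which is true for any weak cluster point. Set
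\[
\bH_\rv^\NA(\psi)=\int A_X\,\MA_\rv^\NA(\psi),\qquad
\bM_{\rv,\rw}^\NA=\bH_\rv^\NA+\bR_\rv^\NA+\bE_\rw^\NA .
\]

\begin{definition}
$(X,L)$ is \emph{$\GG$-uniformly weighted K-stable for models} if, for some $\gamma>0$, every $\GG$-equivariant model satisfies $\bM_{\rv,\rw}^\NA(\phi_\cL)\geq\gamma\,\bJ_{\rv,\TT}^\NA(\phi_\cL)$.
\end{definition}

\subsection{Multiplier ideal approximations}

\begin{lemma}\label{lem:multiplier}
Let $\Phi\leq0$ be a psh ray in $\cE^1_K$. Let $m\geq1$ be such that $mL$ is a line bundle, and let $\fb_m=\mathcal J(m\Phi)$ be the multiplier ideal on $Y\times\DD$.
\begin{enumerate}[$(1)$]
\item $\fb_m$ is the restriction of a $\GG\times\CC^*$-invariant ideal on $Y\times\bA^1$ cosupported on $Y\times\{0\}$.
\item There is an $S^1$-invariant quasi-psh function $U_m$ on $Y\times\DD$, smooth for $\tau\neq0$, equal to $\frac1m\log\sum|f_j|^2+O(1)$ for local generators $f_j$ of $\fb_m$. The function $U_m^\NA$ is $\GG$-invariant, takes rational values, and satisfies $\Phi^\NA\leq U_m^\NA\leq0$.
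\item $\Phi^\NA$ is the pointwise limit on $X^\dv$ of a sequence in $\cH^\NA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\Phi_t$ has zero Lelong numbers on $Y$ by \cite[Theorem~1.1]{BBEGZ19}. Hence so does $\Phi$ on $Y\times\DD^*$, and $\fb_m$ is trivial there by Skoda's theorem. Being coherent and $S^1$-invariant, $\fb_m$ contains a power of $\tau$ and is homogeneous in $\tau$. It is algebraic by GAGA. It is $K$-invariant, and $K$ is Zariski dense in $\GG$.

(2) Let $H$ be very ample on $Y$ and put $B=K_Y+(n+1)H$. By Nadel vanishing, for $1\leq j\leq n$ the sheaf $\cO(mL+B-jH)\otimes\fb_m$ has no higher direct images on $\DD$. By Castelnuovo--Mumford regularity, $\cO(mL+B)\otimes\fb_m$ is globally generated, as in \cite[\S5]{BBJ21}. By homogeneity we can take finitely many generators $\tau^{\lambda_j}s_j$, with $\lambda_j\geq0$ and $s_j\in H^0(Y,mL+B)$. Put $U_m=\frac1m\log\sum\|\tau^{\lambda_j}s_j\|^2$. Then $U_m^\NA(x)=-\frac1m\sigma(x)(\fb_m)$. Demailly's inequalities for multiplier ideals \cite[Lemma~B.4]{BBJ21} give
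\begin{equation}\label{eq:demailly}
\Phi^\NA\leq U_m^\NA\leq\Phi^\NA+\frac{1+A_Y}{m}.
\end{equation}

(3) Since $\pi^*L$ is big, some $m_0L-B$ has a nonzero section $s_0$ on $Y$. By normality, $s_0s_j\in H^0(X,(m+m_0)L)$. Thus
\[
\max\Big\{\frac{1}{m+m_0}\max_j\big(\log|s_0s_j|-\lambda_j\big),\ -m\Big\}\in\cH^\NA .
\]
On $X^\dv$ the first entry is $(mU_m^\NA+\log|s_0|)/(m+m_0)$, which tends to $\Phi^\NA$ by \eqref{eq:demailly}.
\end{proof}

\section{Weighted K-stability for models}\label{sec:main}

We first describe the models to be used. We then prove \eqref{eq:key} and deduce the two theorems.

\subsection{Envelopes over finite sets}
For a finite set $\Sigma\subset X^\dv$ and a function $c:X^\dv\to\QQ$, put
\[
\rP_\Sigma(c)=\sup\{\phi\in\cH^\NA:\ \phi\leq c\text{ on }\Sigma\}.
\]

\begin{lemma}\label{lem:finite}
Every finite $\GG$-stable set $\Sigma_0\subset X^\dv$ is contained in a finite set $\Sigma\ni x_\triv$ with the following property. For each $\GG$-invariant $c:X^\dv\to\QQ$, the function $\psi=\rP_\Sigma(c)$ satisfies:
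\begin{enumerate}[$(1)$]
\item $\psi=\phi_\cL$ for a $\GG$-equivariant model $(\cX,\cL)$ of $(X,L)$;
\item $\MA_\rv^\NA(\psi)$ is supported on $\{x\in\Sigma:\psi(x)=c(x)\}$;
\item if $\Phi\leq0$ is a psh ray in $\cE^1_K$ with $\Phi^\NA\leq c$ on $\Sigma$, then $\Phi^\NA\leq\psi$ on $X^\dv$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Sigma_0$, start from $X\times\bA^1$, blow up the center of $\sigma(x)$, normalize, and repeat. By Zariski's lemma \cite[Lemma~2.45]{KM98}, the center becomes a divisor after finitely many steps. Let $\cX'$ be the normalized main component of the fiber product of these models over $X\times\bA^1$. The construction is canonical, so $\cX'$ is $\GG$-equivariant. Let $\Sigma$ be the set of the $x_E$, where $E$ runs over the components of $\cX'_0$.

(1) Let $\Delta'=\sum b_E\,c(x_E)E$, and choose $r\geq1$ such that $r\Delta'$ is an integral Weil divisor. Let $\cX\to\cX'$ be the normalized blowup of the fractional ideal $\cO(-r\Delta')$. Write $\cO(-r\Delta')\cdot\cO_\cX=\cO(-r\Delta)$ and $\cL=L+\Delta$. This model is $\GG$-equivariant and $\varphi_\cL=c$ on $\Sigma$. Hence $\phi_\cL\leq\psi$.

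Conversely, let $s\in H^0(X,mL)$ and $\lambda\in\ZZ$ satisfy $\log|s|+\lambda\leq mc$ on $\Sigma$. Taking a power, we may assume $r\mid m$. For any local section $f$ of $\cO(-r\Delta')$, the section $f^{m/r}\tau^{-\lambda}s$ has no pole along a divisor of the normal variety $\cX'$, so it is regular. Such $f$ locally generate $\cO(-r\Delta)$. Thus $\log|s|+\lambda\leq m\varphi_\cL$ on $X^\an$, which gives $\psi\leq\phi_\cL$.

(2) By (1) and Proposition~\ref{prop:env}, $\psi$ is continuous. Let $f\geq0$ be a continuous function vanishing on the stated set. For small $\epsilon>0$ we have $\psi+\epsilon f\leq c$ on $\Sigma$, and so $\rP_L(\psi+\epsilon f)=\psi$. Proposition~\ref{prop:env} gives $\int f\,\MA^\NA(\psi)=0$. Now use $\MA_\rv^\NA\leq(\sup\rv)\,\MA^\NA$.

(3) Take $\phi_j\in\cH^\NA$ converging pointwise to $\Phi^\NA$, by Lemma~\ref{lem:multiplier}. As $\Sigma$ is finite, $\phi_j\leq c+\epsilon_j$ on $\Sigma$ for rational numbers $\epsilon_j\to0$. Hence $\phi_j\leq\psi+\epsilon_j$ everywhere, and we let $j\to\infty$.
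\end{proof}

\subsection{From geodesic rays to models}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Write $\bF=\bE_\rv^\eta+\bE_\rw$ and $\bF^\NA=\bR_\rv^\NA+\bE_\rw^\NA$. Since $d_1(0,\Phi_t)=O(t)$, \eqref{eq:growth} shows that $h=\bH_\rv^\slo(\Phi)$ is finite. Also $\Phi_t\leq a(t+1)$ for some integer $a$. Adding $a(t+1)$ to the ray and $a\cX_0$ to the model changes $\bM_{\rv,\rw}^\slo$ and $\bM_{\rv,\rw}^\NA$ by the same amount, and leaves the $\bJ$-functionals unchanged. So we may assume $\Phi\leq0$.

\medskip
\noindent\textbf{Step 1: The model.}
Fix an integer $q\geq2$ such that $qL$ is a line bundle and $\mu/dV\in L^{q/(q-1)}$. Given $k\geq1$, let $m=qk^2$, and let $U=U_m$ be as in Lemma~\ref{lem:multiplier}. Choose a $\GG$-equivariant snc model $\cY$ on which $\fb_m$ becomes invertible. Apply Lemma~\ref{lem:finite} to $\Sigma_0=\{x_E:E\subset\cY_0\}$, and set
\[
\psi=\rP_\Sigma\Big(U^\NA+\frac1kA_X\Big),\qquad
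\psi_0=\rP_\Sigma(U^\NA),\qquad
e_k=\bE_\rv^\NA(\psi)-\bE_\rv^\slo(\Phi).
\]
Both functions come from $\GG$-equivariant models, and we let $(\cX_k,\cL_k)$ be the model of $\psi$. Lemma~\ref{lem:finite}(3) gives $\Phi^\NA\leq\psi_0\leq\psi$.

For $\epsilon>0$, choose $\phi\in\cH_\TT^\NA$ with $\psi\leq\phi\leq\psi+\epsilon$. Since $x_\triv\in\Sigma$, we have $\sup\phi\leq\epsilon$. By \eqref{eq:dominate}, $\phi$ has a Fubini--Study ray $\Psi$ with
\begin{equation}\label{eq:order}
\Phi_t\leq\Psi_t\qquad(t\geq1).
\end{equation}
Thus $\bE_\rv^\slo(\Phi)\leq\bE_\rv^\NA(\phi)$, and letting $\epsilon\to0$ shows $e_k\geq0$. The same argument applied to $\psi_0$ gives $\bE_\rv^\slo(\Phi)\leq\bE_\rv^\NA(\psi_0)$.

\medskip
\noindent\textbf{Step 2: The first inequality in \eqref{eq:key}.}
By Lemma~\ref{lem:finite}(2), on the support of $\MA_\rv^\NA(\psi)$ we have $\psi=U^\NA+A_X/k$ and $\psi_0\leq U^\NA$. Lemma~\ref{lem:slope}(2) then yields
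\[
e_k\ \geq\ \bE_\rv^\NA(\psi)-\bE_\rv^\NA(\psi_0)\ \geq\ \int(\psi-\psi_0)\,\MA_\rv^\NA(\psi)\ \geq\ \frac1k\,\bH_\rv^\NA(\psi).
\]

\medskip
\noindent\textbf{Step 3: The second inequality in \eqref{eq:key}.}
We claim that the two functions
\[
I_1(t)=e^{-2k\epsilon t}\int_Ye^{k(\Psi_t-U_t)}\,d\mu,\qquad
I_2(t)=e^{-t}\int_Ye^{k^2(U_t-\Phi_t)}\,d\mu
\]
are integrable on $[1,\infty)$. Let $dS$ be the area measure on $\DD$. It pushes forward to a multiple of $e^{-t}dt$.

By the definition of $\fb_m$, the function $e^{m(U-\Phi)}$ is locally integrable on $Y\times\DD$ for $dV\,dS$. By H\"older's inequality, $e^{k^2(U-\Phi)}$ is locally integrable for $d\mu\,dS$. This is the claim for $I_2$.

For $I_1$, we must integrate $|\tau|^{4k\epsilon-2}e^{k(\Psi-U)}\,d\mu\,dS$ near a point of $\cY_0$. We have $\phi\leq U^\NA+A_X/k+\epsilon$ on $\Sigma_0$. Apply \eqref{eq:siu} to $\Psi$, and its equality case to $U$. This gives
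\[
e^{k(\Psi-U)}\leq C\prod_E|z_E|^{-2b_E(A_X(x_E)+k\epsilon)}.
\]
Let $z_i$ be a local equation of the strict transform of $D_i\times\bA^1$. By \eqref{eq:disc}, the density of $d\mu\,dS$ on $\cY$ is comparable to
\[
\prod_E|z_E|^{2b_E(1+A_X(x_E))-2}\prod_i|z_i|^{2a_i}.
\]
The log discrepancies cancel, so the density to be integrated is at most
\[
C\prod_E|z_E|^{2b_Ek\epsilon-2}\prod_i|z_i|^{2a_i}.
\]
It is integrable because $\epsilon>0$ and $a_i>-1$. The claim follows.

Hence there are arbitrarily large $t$ with $I_1(t)\leq1$ and $I_2(t)\leq1$. For any function $f$ bounded below, Jensen's inequality gives $\int f\,\MA_\rv(\Phi_t)\leq\bH_\rv(\Phi_t)+\log\int e^fd\mu$. We use \eqref{eq:concave}, and then this inequality with $f=k(\Psi_t-U_t)$ and with $f=k^2(U_t-\Phi_t)$. For such $t$,
\begin{align*}
\bE_\rv(\Psi_t)-\bE_\rv(\Phi_t)
&\leq\int(\Psi_t-U_t)\,\MA_\rv(\Phi_t)+\int(U_t-\Phi_t)\,\MA_\rv(\Phi_t)\\
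&\leq\frac{\bH_\rv(\Phi_t)+2k\epsilon t}{k}+\frac{\bH_\rv(\Phi_t)+t}{k^2}.
\end{align*}
After division by $t$, the left side converges to $\bE_\rv^\NA(\phi)-\bE_\rv^\slo(\Phi)\geq e_k$, since $\bE_\rv(\Phi_t)$ is affine. Letting $\epsilon\to0$, we get $e_k\leq h/k+(h+1)/k^2$. This completes the proof of \eqref{eq:key}.

\medskip
\noindent\textbf{Step 4: The energy terms and the $\bJ$-functional.}
By \eqref{eq:order} and Lemma~\ref{lem:holder},
\[
|\bF(\Psi_t)-\bF(\Phi_t)|\leq C\big(\bE_\rv(\Psi_t)-\bE_\rv(\Phi_t)\big)^{1/2}\big(\sup\Psi_t-\bE_\rv(\Phi_t)\big)^{1/2},
\]
with $C$ independent of $k$ and $\epsilon$. Divide by $t$, let $t\to\infty$, and then let $\epsilon\to0$. Lemma~\ref{lem:slope} gives
\[
\bF^\NA(\psi)\leq\liminf_{t\to\infty}\frac{\bF(\Phi_t)}t+C\,e_k^{1/2}\,|\bE_\rv^\slo(\Phi)|^{1/2}.
\]
By \eqref{eq:key}, $e_k=O(1/k)$ and $\bH_\rv^\NA(\psi)\leq h+O(1/k)$. Adding the entropy gives the first assertion of the theorem.

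The action of $\TT$ preserves both the order \eqref{eq:order} and the difference $\bE_\rv(\Psi_t)-\bE_\rv(\Phi_t)$. So, by the definition of $\bJ_\rv$,
\[
\bJ_{\rv,\TT}(\Phi_t)\leq\bJ_{\rv,\TT}(\Psi_t)+\bE_\rv(\Psi_t)-\bE_\rv(\Phi_t).
\]
Taking the same limits and using Lemma~\ref{lem:slope}(3), we get $\bJ_{\rv,\TT}^\slo(\Phi)\leq\bJ_{\rv,\TT}^\NA(\psi)+e_k$. This is the second assertion.
\end{proof}

\subsection{Uniform weighted K-stability for models and coercivity}
What remains is the usual construction of a destabilizing ray \cite{DH17,DR17,BBJ21}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\bM=\bM_{\rv,\rw}$, and let $\gamma$ be the stability constant. Letting $k\to\infty$ in Theorem~\ref{thm:approx}, we see that every psh geodesic ray in $\cE^1_K$ satisfies
\begin{equation}\label{eq:raystable}
\bM^\slo(\Phi)\geq\gamma\,\bJ_{\rv,\TT}^\slo(\Phi)\geq0.
\end{equation}

\noindent\textbf{Step 1: $\bM$ is $\Gamma$-invariant.}
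Composing $\bM$ with $g\in\Gamma$ amounts to changing the reference metric on $L$ and replacing $\mu$ by $e^f\mu$ with $f$ smooth. The first change adds a constant to $\bM$, and so does the second, by \eqref{eq:ddc}. Thus $\bM(g\cdot\varphi)=\bM(\varphi)+\chi(g)$ for a continuous homomorphism $\chi:\Gamma\to\RR$, which vanishes on $\TT\cap K$. Each real one-parameter subgroup $g_t$ of $\Gamma/(\TT\cap K)\simeq N_\RR\times\RR$ gives a geodesic ray $g_t\cdot0$ in $\cE^1_K$. By \eqref{eq:raystable}, $\chi(g_1)\geq0$. The same holds for $g_{-1}$, so $\chi=0$.

\medskip
\noindent\textbf{Step 2: Coercivity.}
The function $d_\Gamma(\varphi)=\inf_{g\in\Gamma}d_1(0,g\cdot\varphi)$ is $1$-Lipschitz. When $\sup\varphi=0$, the integral $\int\varphi\,\MA_\rv(0)$ is uniformly bounded and $-\bE_\rv(\varphi)$ is comparable to $d_1(0,\varphi)$. Together with Proposition~\ref{prop:standard}(1), this gives
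\begin{equation}\label{eq:Jd}
C^{-1}d_\Gamma-C\leq\bJ_{\rv,\TT}\leq Cd_\Gamma+C.
\end{equation}
Suppose that $\bM$ is not $\GG$-coercive. Then there are $\varphi_j\in\cE^1_K$ with $\bM(\varphi_j)\leq d_\Gamma(\varphi_j)/j-j$. By Step 1 we may assume that $\ell_j=d_1(0,\varphi_j)$ is at most $d_\Gamma(\varphi_j)+1$. By \eqref{eq:growth}, $\ell_j\to\infty$.

Let $(\varphi_{j,t})_{0\leq t\leq\ell_j}$ be the unit speed geodesic from $0$ to $\varphi_j$. It is $K$-invariant by uniqueness. Proposition~\ref{prop:convex} and the Lipschitz property give
\[
\bM(\varphi_{j,t})\leq\bM(0)+\frac tj,\qquad
d_\Gamma(\varphi_{j,t})\geq d_\Gamma(\varphi_j)-(\ell_j-t)\geq t-1 .
\]
By \eqref{eq:growth}, $\bH_\rv(\varphi_{j,t})\leq C(1+t)$. By Proposition~\ref{prop:standard}(4), a subsequence converges at every integer time. By Proposition~\ref{prop:standard}(3), it then converges at all times to a geodesic ray $\Phi$ in $\cE^1_K$. In the limit, $\bM(\Phi_t)\leq\bM(0)$ and $d_\Gamma(\Phi_t)\geq t-1$. So $\bM^\slo(\Phi)\leq0$, while $\bJ_{\rv,\TT}^\slo(\Phi)>0$ by \eqref{eq:Jd}. This contradicts \eqref{eq:raystable}.
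\end{proof}

\section{Convexity of the weighted Mabuchi functional in the klt case}\label{sec:convex}

We prove Proposition~\ref{prop:convex} by perturbing the class on $Y$, as is done without weights in \cite[\S4.1.2]{LTW22} and \cite[Proposition~4.7]{PTT23}. We use two known results.
\begin{enumerate}[(A)]
\item On a compact K\"ahler manifold, with a smooth volume form as reference measure, the weighted Mabuchi functional is convex along psh geodesics in $\cE^1_T$. See \cite{Lah23} and \cite[Theorem~6.1]{AJL23}, which extend \cite{BB17}.
\item On $(X,L)$, and on $Y$ with an ample $T$-linearized $\QQ$-line bundle, $\MA_\rv$ is local in the plurifine topology and hence satisfies the comparison principle. Every $T$-invariant measure of finite entropy and of the right mass equals $\MA_\rv(u)$ for some $u\in\cE^1_T$, unique up to a constant \cite[\S2]{BWN14}. If the measure is at most $C\mu$, then $u$ is bounded, by \eqref{eq:compare} and \cite{EGZ09}.
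\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Write $\bM=\bM_{\rv,\rw}$. We may assume that $\nu=\MA_\rv(\varphi)=f\mu$ has finite entropy. Using (B), solve $\MA_\rv(u_j)=c_j\min\{f,j\}\mu$ with $\sup u_j=\sup\varphi$. Then $c_j\to1$ and $\bH_\rv(u_j)\to\bH_\rv(\varphi)$. By compactness and uniqueness, $u_j\to\varphi$ in $d_1$. Geodesics depend continuously on their endpoints and $\bM$ is lower semicontinuous, so it suffices to treat $u_j$. Thus we assume that $f$ and $\varphi$ are bounded.

Let $\omega_Y$ be an invariant K\"ahler form in the class of an ample $T$-linearized line bundle on $Y$. Put $\omega^\delta=\omega+\delta\omega_Y$ for small rational $\delta>0$. A superscript $\delta$ marks the objects defined on $(Y,\omega^\delta)$ with the extended weights and with the same $\mu$ and $\eta$. Let $\bF$ be any functional on $X$ as in Lemma~\ref{lem:holder}, or $\bF=\bE$. For bounded $u\in\cE^1_T$,
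\begin{equation}\label{eq:delta}
\MA_\rv^\delta(u)\geq e^{-C_1\delta}\MA_\rv(u),\qquad|\bF^\delta(u)-\bF(u)|\leq C\delta\sup|u|.
\end{equation}
For smooth $u$ this follows by expanding $\omega_u+\delta\omega_Y$, and the general case follows by approximation. The mass of $\MA_\rv^\delta$ is $1+O(\delta)$.

\medskip
\noindent\textbf{Step 1: The endpoint.}
There is a bounded invariant $\omega^\delta$-psh function $\varphi^\delta$ with
\begin{equation}\label{eq:AY}
\MA_\rv^\delta(\varphi^\delta)=e^{\varphi^\delta-\varphi-C_1\delta}\,\nu .
\end{equation}
To see this, consider the $L^1$-compact convex set of invariant $\omega^\delta$-psh functions $u$ with $\int u\,dV=0$. Send $u$ to the element $u'$ of this set for which $\MA_\rv^\delta(u')$ is proportional to $e^{u-\varphi}\nu$. This map is continuous, by Proposition~\ref{prop:standard}(4) and uniqueness. Schauder's theorem gives a fixed point, which solves \eqref{eq:AY} after adding a constant.

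By \eqref{eq:delta}, $\varphi$ is a subsolution of \eqref{eq:AY}. The comparison principle gives $\nu(\{\varphi^\delta<\varphi\})=0$, and the domination principle then gives $\varphi^\delta\geq\varphi$. Taking total masses in \eqref{eq:AY}, we find
\[
0\leq\int(\varphi^\delta-\varphi)\,d\nu\leq\int(e^{\varphi^\delta-\varphi}-1)\,d\nu=O(\delta).
\]
Since $\nu$ has an $L^p$ density, $\sup\varphi^\delta\leq\int\varphi^\delta d\nu+C\leq C'$. Dominated convergence in \eqref{eq:AY} now shows that $\bH_\rv^\delta(\varphi^\delta)\to\bH_\rv(\varphi)$. We also have $\bH_\rv^\delta(0)\to\bH_\rv(0)$, because the densities with respect to $dV$ converge uniformly. Finally, $\MA_\rv^\delta(\varphi)-\nu$ has total variation $O(\delta)$ by \eqref{eq:delta}. So \eqref{eq:concave} gives $d_1^\delta(\varphi,\varphi^\delta)=O(\delta)$.

\medskip
\noindent\textbf{Step 2: The geodesic.}
Let $\varphi_t^\delta$ be the $\omega^\delta$-geodesic from $0$ to $\varphi^\delta$. Since $(\varphi_t)$ is an $\omega^\delta$-psh path with smaller boundary values, $-C\leq\varphi_t\leq\varphi_t^\delta\leq C$. The energy is affine along geodesics, so
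\[
d_1^\delta(\varphi_t,\varphi_t^\delta)=t\,\bE^\delta(\varphi^\delta)-t\,\bE(\varphi)+O(\delta)=O(\delta).
\]
Lemma~\ref{lem:holder} holds on $(Y,\omega^\delta)$ with a constant independent of $\delta$. With \eqref{eq:delta}, it gives $\bF^\delta(\varphi_t^\delta)\to\bF(\varphi_t)$. Take in particular $\theta=\ddc g$, for $g$ smooth and invariant on $X$. By \eqref{eq:ddc}, $\MA_\rv^\delta(\varphi_t^\delta)\to\MA_\rv(\varphi_t)$ weakly on $X$. Entropy is weakly lower semicontinuous, hence
\begin{equation}\label{eq:lsc}
\bM(\varphi_t)\leq\liminf_{\delta\to0}\bM^\delta(\varphi_t^\delta),\qquad
\bM^\delta(0)\to\bM(0),\qquad\bM^\delta(\varphi^\delta)\to\bM(\varphi).
\end{equation}

\medskip
\noindent\textbf{Step 3: The exceptional divisors.}
Let $\widetilde\bM^\delta$ be the weighted Mabuchi functional of $(Y,\omega^\delta)$ with reference measure $dV$. It is convex by (A). Let $\theta_i$ be the curvature of $\cO(D_i)$, linearized so that $s_{D_i}$ is invariant, and put
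\[
\theta_{i,\epsilon}=\theta_i+\ddc\log(\|s_{D_i}\|^2+\epsilon),\qquad
\chi_{i,\epsilon}=\frac{\epsilon}{\|s_{D_i}\|^2+\epsilon}.
\]
By \eqref{eq:mu}, the metric on $K_Y$ defined by $dV$ has curvature $\eta+\sum a_i\theta_i$. So \eqref{eq:ddc} and monotone convergence give, for bounded invariant $\omega^\delta$-psh $u$,
\begin{equation}\label{eq:twoM}
\widetilde\bM^\delta(u)=\bM^\delta(u)+c_\delta+\sum_ia_i\lim_{\epsilon\to0}\bE_\rv^{\theta_{i,\epsilon},\delta}(u),
\end{equation}
where $c_\delta$ does not depend on $u$. The chain rule shows that $\theta_{i,\epsilon}\geq\chi_{i,\epsilon}\theta_i$ and $m_{\theta_{i,\epsilon}}=\chi_{i,\epsilon}m_{\theta_i}$. Writing $\beta_a=\omega^\delta+a\,\ddc u$, we obtain
\[
|\bE_\rv^{\theta_{i,\epsilon},\delta}(u)|\leq C\sup|u|\,\Big(\int_{D_i}(\omega^\delta)^{n-1}+\int_0^1\!\!\int_Y\chi_{i,\epsilon}\,(\omega_Y+\beta_a)\wedge\beta_a^{n-1}\,da\Big).
\]
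This holds first for smooth $u$, and then for bounded $u$ by decreasing approximation. The last term tends to $0$ with $\epsilon$, since Monge--Amp\`ere products of bounded potentials do not charge $D_i$. The first term is $O(\delta)$, since $D_i$ is exceptional. The sum in \eqref{eq:twoM} is therefore $O(\delta)$ along the uniformly bounded geodesics $\varphi_t^\delta$. By (A),
\[
\bM^\delta(\varphi_t^\delta)\leq(1-t)\bM^\delta(0)+t\,\bM^\delta(\varphi^\delta)+O(\delta).
\]
Letting $\delta\to0$ and using \eqref{eq:lsc} finishes the proof.
\end{proof}

\end{document}
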